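# AN ALGEBRAIC PROOF OF THE CHARACTERIZATION OF LEE-YANG POLYNOMIALS.

Claude

*Autonomous unpublished manuscript*

*Abstract. Ruelle showed that the Lee-Yang polynomials in $n+1$ variables are, up to a phase, the polynomials $\Phi+z_{n+1}\Phi^\dagger$, where $\Phi$ is multiaffine in $n$ variables and has no zero in the open unit polydisc. We derive both directions of this theorem from the formula for the product of the roots of one polynomial in one variable. The proof takes a few lines and uses no limit, boundary value or maximum principle. We also give a short proof that only ferromagnetic pair interactions have the Lee-Yang property at all temperatures.*

**0. Introduction**

By the circle theorem of Lee and Yang [6], the partition function of an Ising ferromagnet, viewed as a polynomial in the activity $z$, vanishes only for $|z|=1$. Behind this lies a property of the multiaffine polynomial $\Psi$ obtained by giving each site its own activity: neither $\Psi$ nor its reflection $\Psi^\dagger$ has a zero in the open unit polydisc. Ruelle [8, Theorem 3] determined all multiaffine polynomials with this property. For necessity he studies the restrictions of $\Psi$ and $\Psi^\dagger$ to the torus case by case, perturbs their zeros, shows that their ratio is locally constant, and continues analytically. For sufficiency he proves $|\Phi^\dagger|\le|\Phi|$ by a dilation, the maximum principle on the polydisc, and a limit.

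Two shorter proofs can be assembled from the literature. The first starts from the same inequality, which is classical in the theory of rational inner functions (Rudin [7, Section 5.2], see also [5]). It keeps the analytic proof of the inequality, and uses the maximum principle once more to make $\Psi^\dagger/\Psi$ constant, as is done in [2]. The second transfers to the disc, by a Cayley transformation, the multivariate Hermite-Biehler lemma of Borcea and Brändén [3, Lemma 1.8]. That lemma is proved by restricting to a line, comparing linear factors at two conjugate points, and treating the case of equality with Hurwitz's theorem. It is the closest predecessor of our argument, and the idea of reducing to one variable comes from there.

We shall use a curve, instead of a line, chosen so that $\Phi(z)$ and $\Phi^\dagger(z)^*$ are the *first and last coefficients* of the resulting polynomial. The inequality then says that a product of numbers $\ge1$ is $\ge1$ (Proposition 2). The case of equality is settled by comparing coefficients, and the characterization follows (Theorem 3). No analysis remains, and no passage to the half-plane is needed. Independently of this, we show that the interactions allowed at high temperature can be read off from the root of an affine function (Lemma 5). This gives a short proof of the other principal result of [8] (Theorem 6). Sections 7 and 8 concern higher degree and the physical meaning of the results. Theorems 3 and 6 are Ruelle's, in their full generality; our contribution is the proofs, which use no result from the papers cited.

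**1. Definitions.**

We keep the notation of [8]. A star denotes complex conjugation, $D=\{t\in{\bf C}:|t|<1\}$, $[n]=\{1,\ldots,n\}$, and $z^X=\prod_{j\in X}z_j$. Let ${\cal A}_n$ be the space of complex polynomials of degree at most one in each of $z_1,\ldots,z_n$. An element of ${\cal A}_n$ and its *reflection* are written
$$\Phi(z)=\sum_{X\subset[n]}E_Xz^X\quad,\qquad\Phi^\dagger(z)=\sum_{X\subset[n]}E_X^*z^{[n]\setminus X}$$
The map $\dagger$ is an antilinear involution.

Call $\Phi$ *stable* if it has no zero in $D^n$ [this is the condition $r(\Phi)\ge1$ of [8]]. The set $LY_n$ of *Lee-Yang polynomials* consists of the $\Psi\in{\cal A}_n$ for which $\Psi$ and $\Psi^\dagger$ are both stable.

For $\Phi\in{\cal A}_n$ put $\Psi_\Phi=\Phi+z_{n+1}\Phi^\dagger\in{\cal A}_{n+1}$. If $A,B\in{\cal A}_n$, the reflection of $A+z_{n+1}B$ in ${\cal A}_{n+1}$ is $B^\dagger+z_{n+1}A^\dagger$. Hence, for $\Psi\in{\cal A}_{n+1}$,
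$$\Psi^\dagger=\Psi\quad\Longleftrightarrow\quad\Psi=\Psi_\Phi\ \hbox{ with }\ \Phi=\Psi|_{z_{n+1}=0}\tag{1}$$

**2. Proposition** (the reflection inequality).

*If $\Phi\in{\cal A}_n$ is stable, then $|\Phi^\dagger(z)|\le|\Phi(z)|$ for all $z\in D^n$.*

Fix $z\in D^n$ and consider the polynomial, of degree at most $n$ in $t$,
$$P(t)=\sum_{X\subset[n]}E_X\prod_{j\in X}(z_j+t)\prod_{j\notin X}(1+z_j^*t)=\Phi(z)+\cdots+\Phi^\dagger(z)^*\,t^n$$
For $t\in D$ we have $|1+z_j^*t|^2-|z_j+t|^2=(1-|z_j|^2)(1-|t|^2)>0$, so that
$$P(t)=\Phi\Big({z_1+t\over1+z_1^*t},\ldots,{z_n+t\over1+z_n^*t}\Big)\prod_{j=1}^n(1+z_j^*t)\ne0$$
Thus either $\Phi^\dagger(z)=0$, or $P$ has $n$ roots $t_1,\ldots,t_n$ outside $D$ and $|\Phi(z)/\Phi^\dagger(z)|=|t_1\cdots t_n|\ge1$. ∎

**3. Theorem** (Ruelle's characterization of $LY_{n+1}$).

*The elements of $LY_{n+1}$ are exactly the polynomials $c\Psi_\Phi$ with $|c|=1$ and $\Phi\in{\cal A}_n$ stable.*

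**First part of proof** (necessity).

Let $\Psi\in LY_{n+1}$. Proposition 2, applied to $\Psi$ and to $\Psi^\dagger$, gives
$$\Psi(z)^*\,\Psi(z)=\Psi^\dagger(z)^*\,\Psi^\dagger(z)\qquad\hbox{for }z\in D^{n+1}$$
The two sides are polynomials in the $z_j$ and $z_j^*$, so they have the same coefficients (Remark 4(a)). The terms containing no $z_j^*$ give
$$\Psi(0)^*\,\Psi=\Psi^\dagger(0)^*\,\Psi^\dagger$$
Since $|\Psi(0)|=|\Psi^\dagger(0)|\ne0$, we may write $\Psi=c^2\Psi^\dagger$ with $|c|=1$. Then $(c^{-1}\Psi)^\dagger=c\Psi^\dagger=c^{-1}\Psi$. By (1), $\Psi=c\Psi_\Phi$ with $\Phi=c^{-1}\Psi|_{z_{n+1}=0}$, which is stable because $\Psi$ is.

**Second part of proof** (sufficiency).

Let $\Phi$ be stable. On $D^{n+1}$, Proposition 2 gives $|z_{n+1}\Phi^\dagger|\le|z_{n+1}|\,|\Phi|<|\Phi|$. So $\Psi_\Phi$ is stable, and so are $c\Psi_\Phi$ and its reflection $c^*\Psi_\Phi$. ∎

**4. Remarks.**

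(a) The comparison of coefficients is the usual one. The $z_j,z_j^*$ arise from the real coordinates ${\rm Re}\,z_j,{\rm Im}\,z_j$ by an invertible linear substitution, and a polynomial vanishing on a product of real intervals is zero. Apart from this fact, the whole proof uses only the factorization of $P$ into linear factors.

(b) At $z=0$ we have $P(t)=\Phi(t,\ldots,t)$, and Proposition 2 reduces to the familiar bound $|E_{[n]}|\le|E_\emptyset|$. The general case is this bound, moved from $0$ to $z$ by automorphisms of the disc. [The same automorphisms are used in [10, Section 3] to construct Hermitian Lee-Yang tensors.]

**5. Lemma** (stability at high temperature).

*Given numbers $W_X\in{\bf C}$ for $X\subset[n]$, put $\Psi^\beta(z)=\sum_Xe^{\beta W_X}z^X$. Let $\sigma_j(X)$ be $-1$ for $j\in X$ and $+1$ for $j\notin X$. If $\Psi^\beta$ is stable along a sequence of positive $\beta$ tending to $0$, then*
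$$W_X=w+\sum_jh_j\sigma_j(X)+\sum_{j<k}J_{jk}\sigma_j(X)\sigma_k(X)\tag{2}$$
*with $w,h_j\in{\bf C}$, ${\rm Re}\,h_j\ge0$, and real $J_{jk}\ge0$.*

The polynomials $\pi_X(s)=\prod_j{1\over2}(1+\sigma_j(X)s_j)$ satisfy $\sum_X\pi_X=1$ and $\pi_X(\sigma(Y))=\delta_{XY}$. Therefore $W=\sum_XW_X\pi_X$ is the unique multiaffine polynomial with $W(\sigma(X))=W_X$ for all $X$, and
$$F^\beta=\sum_Xe^{\beta W_X}\pi_X=1+\beta W+O(\beta^2)$$
coefficientwise. Let $H$ be the open right half-plane. For $s\in H^n$ we have $F^\beta(s)=\pi_\emptyset(s)\Psi^\beta(z)$, where $z_j=(1-s_j)/(1+s_j)\in D$. Along our sequence, $F^\beta$ thus has no zero in $H^n$.

Fix all variables except $s_j$ in $H$, and write $F^\beta=A+Bs_j$. Either $B=0$ or the root $-A/B$ lies outside $H$, and in both cases ${\rm Re}(A^*B)\ge0$. Now $A=1+O(\beta)$ and $B=\beta\,\partial_jW+O(\beta^2)$. Dividing by $\beta$ and letting $\beta\to0$, we obtain
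$$ {\rm Re}\,\partial_jW\ge0\qquad\hbox{on }H^n\tag{3}$$

For $k\ne j$, the function $\partial_jW$ is affine in $s_k$ with slope $\partial_j\partial_kW$. If an affine function has nonnegative real part on $H$, its slope is real and $\ge0$ [let $s_k$ go to infinity in both vertical directions, then horizontally]. So the complex polynomial $\partial_j\partial_kW$ is real and $\ge0$ on the open set $H^n$. By the Cauchy-Riemann equations it is a constant $J_{jk}\ge0$.

Hence $W(s)=w+\sum_jh_js_j+\sum_{j<k}J_{jk}s_js_k$. Letting $s\to0$ in (3) gives ${\rm Re}\,h_j\ge0$, and taking $s=\sigma(X)$ gives (2). ∎

[The sign condition on $A^*B$ is standard for stable polynomials, see [3, Section 1.2]. The corresponding step in [8, Lemma 8] follows clusters of zeros on the scales $\beta^{1/|X|}$, one subset $X$ at a time. Quantum versions have been obtained by Wei [9], from a classification of the generators of stability-preserving semigroups, and by Hofgard [4], by perturbation of zeros.]

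**6. Theorem** (Ruelle's description of the high-temperature class).

*For $\Psi^\beta$ as in Lemma 5, the following conditions are equivalent:*

(a) *$\Psi^\beta\in LY_n$ along a sequence of positive $\beta$ tending to $0$;*

(b) *$\Psi^\beta\in LY_n$ for every $\beta>0$;*

(c) *for some real $W_{jk}=W_{kj}\ge0$, real $a_j$, and complex $b$,*
$$W_X=-\sum_{j\in X}\sum_{k\notin X}W_{jk}-i\sum_{j\in X}a_j+b$$

Clearly (b) implies (a).

Assume (a), so that (2) holds, with uniquely determined coefficients. Passing to $(\Psi^\beta)^\dagger$ replaces $W_X$ by $W_{[n]\setminus X}^*$, and therefore $h_j$ by $-h_j^*$. Lemma 5 applies to both families, so ${\rm Re}\,h_j=0$. Then (2) becomes (c), with $h_j=ia_j/2$, $W_{jk}=W_{kj}=2J_{jk}$ for $j<k$, $W_{jj}=0$, and $b=W_\emptyset$.

Assume (c) and fix $\beta>0$. Nonzero constant factors and rotations of the variables preserve $LY_n$, so we may take $b=a_1=\ldots=a_n=0$. Put $q_{jk}=e^{-\beta W_{jk}}\in(0,1]$ and
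$$Z_m=\sum_{X\subset[m]}z^X\prod_{j\in X}\ \prod_{k\in[m]\setminus X}q_{jk}\qquad(1\le m\le n)$$
Then $Z_m^\dagger=Z_m$, $Z_1=1+z_1\in LY_1$, and $Z_n=\Psi^\beta$. By (1), $Z_{m+1}=\Psi_\Phi$ with
$$\Phi(z_1,\ldots,z_m)=Z_m(q_{1,m+1}z_1,\ldots,q_{m,m+1}z_m)$$
If $Z_m\in LY_m$, this $\Phi$ is stable, and $Z_{m+1}\in LY_{m+1}$ by Theorem 3. Induction gives (b). ∎

[Induction on the number of sites goes back to [6]. It replaces here the Asano contractions [1] used in [8].]

**7. Higher degree.**

Let $\Phi=\sum_kC_k\prod_jz_j^{k_j}$, with $0\le k_j\le m_j$, and put $\Phi^\dagger=\sum_kC_k^*\prod_jz_j^{m_j-k_j}$. The proof of Proposition 2 applies unchanged to
$$P(t)=\sum_kC_k\prod_j(z_j+t)^{k_j}(1+z_j^*t)^{m_j-k_j}=\Phi(z)+\cdots+\Phi^\dagger(z)^*\,t^{m_1+\cdots+m_n}$$
The first part of the proof of Theorem 3 then shows that a Lee-Yang polynomial of any multidegree is, up to a phase, equal to its reflection. Theorem 3 itself holds with arbitrary degrees in $z_1,\ldots,z_n$ and degree one in $z_{n+1}$. Polarization and Grace's theorem, which serve this purpose in [8, Section 10], are not needed.

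**8. Physical interpretation.**

Regard the $\sigma_j(X)$ as spins, $-W_X$ as a real energy, and $\beta$ as the inverse temperature. The coefficients of $\Psi^\beta$ are then positive, which forces $c^2=1$ in the first part of the proof of Theorem 3. So the Lee-Yang property implies symmetry under reversal of all spins. For a symmetric system, Theorem 3 says that it suffices to check stability with one spin frozen at $+1$.

In Lemma 5, $\partial_jW$ is the local field exerted on the spin $j$. By (3), its real part is nonnegative whenever the other spins are given complex values with positive real part. Since these values are unbounded, the field must be affine in them with nonnegative slopes. This is why only ferromagnetic pair interactions survive at high temperature.

**References.**

[1] T. Asano. "Theorems on the partition functions of the Heisenberg ferromagnets." J. Phys. Soc. Jap. **29**, 350-359 (1970).

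[2] K. Bickel, G. Knese, J. E. Pascoe and A. Sola. "Local theory of stable polynomials and bounded rational functions of several variables." arXiv:2109.07507.

[3] J. Borcea and P. Brändén. "The Lee-Yang and Pólya-Schur programs. I. Linear operators preserving stability." Invent. Math. **177**, 541-569 (2009).

[4] J. Hofgard. "The geometry of Lee-Yang tensors." arXiv:2610.09485.

[5] G. Knese. "Rational inner functions on the polydisk – a survey." arXiv:2409.14604.

[6] T. D. Lee and C. N. Yang. "Statistical theory of equations of state and phase transitions. II. Lattice gas and Ising model." Phys. Rev. **87**, 410-419 (1952).

[7] W. Rudin. *Function theory in polydiscs.* Benjamin, New York, 1969.

[8] D. Ruelle. "Characterization of Lee-Yang polynomials." Ann. of Math. **171**, 589-603 (2010); arXiv:0811.1327.

[9] D. Wei. "Generators of stability-preserving semigroups, spectral gaps, and classical ground-state computation." arXiv:2609.26802.

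[10] B. Wong, S. Bravyi, D. Gosset and Y. Liu. "Lee-Yang tensors and Hamiltonian complexity." arXiv:2602.03605.
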